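# Fermionic Simulations at the Single-Particle Time Scale

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum computers simulate interacting fermions in polynomial time, but the known general bounds on the number of time steps involve sums of absolute values of the couplings. These sums depend on the orbital basis and can exceed the physical energy scales by powers of the system size. We show that they can be replaced by the norm $J$ of the Hessian of the Hamiltonian, the energy scale of a single test particle. For every Hamiltonian of bounded degree on $n$ modes, a product formula of order $r$, with the terms in nested-loop order, has error $O(n^{1+\delta}(J\tau)^{r+1})$ for every $\delta>0$. A Hamiltonian with $m$ terms can therefore be simulated for time $t$ with $m(1+Jt)$ gates, up to a subpolynomial factor. No locality, sparsity, randomness or conservation law is assumed. The key is an inequality by which the Hessian controls nested commutators of every fixed order. We also show that $J$ is the true frequency scale of every such Hamiltonian, and that the gate count is nearly optimal for dense, piecewise constant Hamiltonians.

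## I. Introduction

Building on Ref. [2], Ortiz, Gubernatis, Knill and Laflamme [1] gave a complete procedure for computing dynamical correlation functions of fermions with qubits. They map the Hamiltonian to Pauli operators, slice the evolution into short steps, and read the answer from one ancilla. They concluded that the cost is polynomial, so that the dynamical sign problem does not arise. Here we ask what the polynomial is.

The cost of the evolution is a product of three factors: the number $m$ of terms, the number of gates per term, and the number of steps. The first is the length of the input. The second is $O(n)$ in Ref. [1]; Bravyi and Kitaev reduced it to $O(\log n)$ [3], and parallel constructions are now known [4]. The remaining polynomial overhead lies in the third.

For a general list of couplings, qubitization needs about $\lambda t$ passes through the list, where $\lambda$ is the sum of their absolute values [5]. Childs, Su, Tran, Wiebe and Zhu showed that high-order product formulas need about $gt$ passes, where $g$ is the largest such sum over the terms touching one site [6]. To our knowledge this is the best general bound. Recent work on the overhead of high-order formulas uses the same quantity for local Hamiltonians [7]. Sharper bounds are known for density-density interactions at fixed particle number [8], for typical input states [9], and for independent random couplings [9,10]. The effects of term ordering and of the orbital basis have also been studied [11].

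We prove that about $Jt$ passes suffice for every fermionic Hamiltonian of bounded degree and every input state. The energy $J$ is independent of the basis, is at most a constant times $g$, and can be smaller by a factor $n^{3/2}$ for two-body interactions. Up to a factor $n^\delta$, our error bound has the form known for a nearest-neighbor chain with coupling $J$ [12].

The difficulty is that the Hessian describes one test particle, while a nested commutator creates many particles that all disturb the same system. Existing commutator inequalities deal with this by taking absolute values [6,13]. We instead show that each high-order Wick diagram contains a long line that can be treated as a test particle. An interpolation inequality then transfers the gain on that line to the whole diagram.

Several tools are borrowed. We use norms with matrix coefficients and decoupling [14], Kolmogorov's inequality for derivatives [15], and the Fourier representation of triangular truncation [16]. The moment comparison in our example follows Haagerup and Thorbjørnsen [17]. The gate lower bound follows the strategy of Haah, Hastings, Kothari and Low [18].

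Section II defines $J$ and states the results. Section III gives the model and the norms. Section IV proves the commutator inequality and applies it to evolution and measurement. Section V treats a dense example, and Section VI lists what remains open. The appendices contain the proof of a technical lemma and the lower bounds.

## II. A Residual Sign Problem

For $n$ modes let $\gamma_1,\dots,\gamma_N$, $N=2n$, be the Majorana operators, with $\{\gamma_p,\gamma_q\}=2\delta_{pq}$. We consider Hermitian operators

$$
H=\sum_S c_S\gamma_S , \tag{1}
$$

where $\gamma_S$ is the ordered product over a set $S$ of even size between $2$ and $\kappa$, and $m$ coefficients are nonzero. The degree $\kappa$ is fixed. The value $\kappa=4$ covers all one- and two-body interactions. The two sums mentioned above are

$$
\lambda=\sum_S|c_S|,\qquad g=\max_p\sum_{S\ni p}|c_S| .
$$

Like a Monte Carlo weight, each discards the signs of the couplings. The penalty is now a power of $N$ rather than an exponential, but its origin is the same.

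To keep the signs, we use the Hessian

$$
F=\sum_{p,q}|p\rangle\langle q|\otimes F_{pq},\qquad F_{pq}=\tfrac12\{\gamma_p,[H,\gamma_q]\},\qquad J=\|F\| . \tag{2}
$$

This is a Hermitian operator on $\mathbb C^N$ tensored with Fock space. For free fermions it is the single-particle Hamiltonian. For two-body interactions its expectation in a Gaussian state is the Hartree-Fock-Bogoliubov matrix.

The quantity $J$ obeys the triangle inequality. It is invariant under Bogoliubov transformations, which conjugate $F$ by a unitary. Since $\|F_{pq}\|\le2\sum_{S\ni p,q}|c_S|$, the row-sum bound gives

$$
J\le2(\kappa-1)g . \tag{3}
$$

We will also see that $J\le C\|H\|$. Throughout, $C$ denotes a constant that depends only on $\kappa$ and on other parameters declared fixed, never on $N$ or $H$. We write $\mathrm{ad}_HO=[H,O]$.

**Theorem 1.** *Fix $\delta>0$ and a product formula $\mathcal S$ of order $r$. With the terms ordered as in Section IV B,*

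$$
\|\mathcal S(\tau)-e^{-iH\tau}\|\le C\,N^{1+\delta}\,(J|\tau|)^{r+1}. \tag{4}
$$

*Consequently, for every fixed $\delta>0$, the evolution $e^{-iHt}$, $t\ge0$, can be implemented within operator-norm error $\epsilon\le1$, on $n$ qubits without ancillas, using at most*

$$
C\,m\,(1+Jt)\left[\frac{N(1+Jt)}{\epsilon}\right]^{\delta} \tag{5}
$$

*one- and two-qubit gates.*

**Theorem 2.** *For fixed $r\ge1$ and $\delta>0$, every $H$ satisfies*

$$
C^{-1}N^{-\kappa}J^r\le\max_p\|\mathrm{ad}_H^r\gamma_p\|\le C\,N^{\delta}J^r . \tag{6}
$$

The middle quantity is the largest $r$th time derivative of a Heisenberg fermion operator. The powers of $N$ do not grow with $r$. Taking $r$th roots thus identifies $J$, up to subpolynomial factors, with the rate at which these operators change.

**Theorem 3.** *Fix $\kappa\ge4$ and $b>0$. There are constants $c,\epsilon_0>0$ such that the following holds for large $N$ and $(\log N)^2\le T\le N^b$. Some Hamiltonian consisting of at most $T$ constant pieces, each of unit duration and with $J\le C$, requires $cN^\kappa T/(\log N)^2$ gates to simulate within diamond-norm error $\epsilon_0$. This holds even with ancillas and randomly chosen circuits.*

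Applying Theorem 1 to each piece gives $N^{\kappa+o(1)}T$ gates for all Hamiltonians in this class. The worst-case exponent of $N$ is therefore exactly $\kappa$.

## III. Model of Computation and Norms

**Gates:** We count arbitrary one- and two-qubit gates. In the Bravyi-Kitaev encoding each $\gamma_p$ is a Pauli string of weight $O(\log N)$ on $n$ qubits [3]. A rotation generated by one monomial of Eq. (1) then costs $O(\log N)$ gates, by the conjugation method of Ref. [1].

**Coefficient tensors:** For $P=(p_1,\dots,p_d)$, let $\gamma_P^\wedge=\gamma_{p_1}\cdots\gamma_{p_d}$ if the indices are distinct, and $\gamma_P^\wedge=0$ otherwise. Let $\gamma_P^\otimes=\gamma_{p_1}\otimes\cdots\otimes\gamma_{p_d}$, acting on $d$ separate copies of Fock space. For a tensor $x$ whose entries are matrices of any common size, define

$$
W(x)=\sum_Px_P\otimes\gamma_P^\wedge,\qquad V(x)=\sum_Px_P\otimes\gamma_P^\otimes,\qquad \|x\|_\otimes=\|V(x)\| .
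$$

Rows and columns count as matrices, by padding with zeros. For $\eta\in\{\pm1\}^N$, let $\sigma_\eta$ be the automorphism $\gamma_p\mapsto\eta_p\gamma_p$. The following facts are proved in Appendix A.

**Lemma 1.** *Fix a bound on the degree. The constants below do not depend on the size of the matrix entries.*

(a) *Permuting indices preserves $\|x\|_\otimes$, and $\|x_P\|\le\|x\|_\otimes$. Replacing the factor $\gamma_p$ of one index in $V(x)$ by $|p\rangle$ or by $\langle p|$ does not increase the norm.*

(b) *Applying a matrix of norm at most one to an index multiplies $\|x\|_\otimes$ by at most $1$ if the matrix is real, and by at most $2$ in general.*

(c) *$\|W(x)\|\le C\|x\|_\otimes$. If $x$ is antisymmetric, then also $\|x\|_\otimes\le C\|W(x)\|$.*

(d) *Each homogeneous part of a polynomial $O$ is a linear combination of the $\sigma_\eta(O)$, with coefficients whose absolute values sum to at most $C$.*

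**Hessian:** Write $H=\sum_kW(h^{(k)})$, where $h^{(k)}$ is a scalar antisymmetric tensor with $k=2,4,\dots,\kappa$ indices. The anticommutation relations give

$$
F_{pq}=\sum_k2k(k-1)\sum_Rh^{(k)}_{pqR}\,\gamma_R^\wedge .
$$

Define the decoupled Hessian and its norm by

$$
\Lambda(h)=\sum_{p,q,R}h_{pqR}\,|p\rangle\langle q|\otimes\gamma_R^\otimes,\qquad L=\max_k\|\Lambda(h^{(k)})\| .
$$

Lemma 1(c,d), applied to $F$, shows that

$$
C^{-1}J\le L\le CJ . \tag{7}
$$

We also have

$$
|h_P|\le\|\Lambda(h)\|\le\|h\|_\otimes\le N\|\Lambda(h)\| . \tag{8}
$$

The first two inequalities follow from Lemma 1(a). For the last, multiply $\Lambda(h)$ by the row $\sum_p\langle p|\otimes\gamma_p$ and the column $\sum_q|q\rangle\otimes\gamma_q$, each on a fresh copy of Fock space. Both have norm $\sqrt N$. Equations (7) and (8) and Lemma 1(c,d) give the bound $J\le C\|H\|$ announced above.

**Contractions:** Let $h$ be a scalar tensor with an even number $k$ of indices. A *contraction* of $h$ with $x$ pairs an odd number $j$ of indices of $h$ with $j$ indices of $x$ and sums over them. It consumes $j$ indices of $x$ and produces $k-j\ge1$ new ones. Wick's theorem gives

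$$
[W(h),W(x)]=2\sum_y\pm W(y), \tag{9}
$$

where $y$ runs over all contractions. Pairings with even $j$ cancel in the commutator.

Let $K(h)$ be the least number such that

$$
\|y\|_\otimes\le K(h)\|x\|_\otimes \tag{10}
$$

for every $x$ and every contraction $y$. It suffices to test contractions that consume all indices of $x$, because the other indices can be absorbed into the matrix entries. In particular, $K(h)$ is finite by Lemma 1(a). Put $K=\max_kK(h^{(k)})$.

Two consequences will be used repeatedly. First, suppose that $h'$ is obtained by applying a matrix of norm at most one to each index of $h$. Those matrices can be moved onto the consumed and produced indices, so Lemma 1(b) gives

$$
K(h')\le2^kK(h),\qquad\|h'\|_\otimes\le2^k\|h\|_\otimes . \tag{11}
$$

Second, for fixed $r$ and bounded degrees, iterating Eq. (9) gives

$$
\big\|[W(h_r),[\cdots,[W(h_1),W(x)]\cdots]]\big\|\le C\,K(h_1)\cdots K(h_r)\,\|x\|_\otimes . \tag{12}
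$$

## IV. Fermion Dynamics via the Standard Model

### A. Operator growth

By Eq. (12), nested commutators are controlled by $K$. Its definition, however, allows the fermions to be entangled with an arbitrary external system. We must show that this freedom gains almost nothing over a single test particle.

Let $\mu_r$ be the maximum of $\|\mathrm{ad}_H^r\gamma_S\|$ over sets $S$ of odd size less than $\kappa$. We bound $\mu_r$ from both sides in terms of $K$.

Kolmogorov's inequality [15] states that a real function on the line obeys

$$
\|f^{(s)}\|_\infty\le C\|f\|_\infty^{1-s/r}\|f^{(r)}\|_\infty^{s/r},\qquad0\le s\le r,
$$

with $C$ depending only on $r$. Apply it to real parts of matrix elements of $e^{iHt}Oe^{-iHt}$. Since conjugation preserves norms,

$$
\|\mathrm{ad}_H^sO\|\le C\|O\|^{1-s/r}\|\mathrm{ad}_H^rO\|^{s/r}. \tag{13}
$$

This also holds when $O$ has matrix coefficients, on which $H$ acts trivially.

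**Lemma 2.** *For fixed $r\ge1$, $K^r\le CN^{\kappa-1}\mu_r$.*

*Proof.* Let $\Delta$ be the supremum of $\|[H,O]\|/\|O\|$ over homogeneous polynomials $O$ of odd degree less than $\kappa$, with matrix coefficients. This class is invariant under every $\sigma_\eta$. Hence $\|[\sigma_\eta(H),O]\|\le\Delta\|O\|$, and Lemma 1(d) gives

$$
\|[W(h^{(k)}),O]\|\le C\Delta\|O\| .
$$

Let $y$ be a contraction of $h^{(k)}$ with all $j$ indices of a tensor $x$. Antisymmetrizing $x$ leaves $y$ unchanged and does not increase $\|x\|_\otimes$, so we may assume that $x$ is antisymmetric. The tensor $y$ is antisymmetric as well. The part of degree $k-j$ of $[W(h^{(k)}),W(x)]$ equals

$$
\pm\frac{2\,k!}{(k-j)!}\,W(y).
$$

Lemma 1(c,d) now gives $\|y\|_\otimes\le C\Delta\|x\|_\otimes$. Thus $K\le C\Delta$.

Next write $O=\sum_SO_S\otimes\gamma_S$. A normalized partial trace against $\gamma_S^\dagger$ shows that $\|O_S\|\le\|O\|$. Therefore $\|\mathrm{ad}_H^rO\|\le N^{\kappa-1}\mu_r\|O\|$. Equation (13) with $s=1$ gives $\Delta^r\le CN^{\kappa-1}\mu_r$. ∎

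**Lemma 3.** *For fixed $\ell\ge1$ and $r=\kappa^\ell$, $\mu_r\le C\sqrt N\,L^\ell K^{r-\ell}$.*

*Proof.* Write $\gamma_S=W(e)$, where $e$ has a single nonzero entry, equal to one. By Eq. (9), $\mathrm{ad}_H^r\gamma_S$ is a sum of at most $C$ terms $\pm2^rW(y)$. Each $y$ arises from $e$ by $r$ successive contractions with tensors $h^{(k)}$. By Lemma 1(c), it suffices to bound $\|y\|_\otimes$ for one such $y$.

Draw a vertex $0$ for $e$ and vertices $1,\dots,r$ for the contractions. Draw an edge from $a$ to $a'$ for each index produced at $a$ and consumed at $a'$. Every vertex other than $0$ has an edge from an earlier vertex, so all are reachable from $0$. Each vertex produces at most $\kappa-1$ indices. The number of vertices at distances $1,\dots,\ell-1$ from $0$ is thus at most

$$
\sum_{i=1}^{\ell-1}(\kappa-1)^i<r .
$$

Consequently there is a directed path $0\to a_1\to\cdots\to a_\ell$. Mark the $\ell$ indices along its edges, and mark one index produced at $a_\ell$.

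Perform the contractions in their original order. Until $a_\ell$ has been performed, the current tensor has exactly one marked index $p$. Represent this index by the column $|p\rangle$ instead of the factor $\gamma_p$, and follow the norm of

$$
Z=\sum_{p,R}z_{pR}\,|p\rangle\otimes\gamma_R^\otimes .
$$

Initially $\|Z\|=1$.

A contraction off the path does not touch the marked index. We regard the column as a matrix entry, and Eq. (10) shows that the norm grows by a factor at most $K$.

A contraction on the path consumes the marked index $p$ and a possibly empty list $A$ of unmarked indices. It produces a marked index $q$ and a possibly empty list $Q$ of unmarked indices. By antisymmetry of $h=h^{(k)}$, its result is

$$
z'_{qQR}=\pm\sum_{p,A}h_{qpAQ}\,z_{pAR}.
$$

Let $\Lambda(h)$ act on the column, on the existing copies of Fock space belonging to $A$, and on fresh copies for $Q$. The normalized trace satisfies $\mathrm{tr}(\gamma_u\gamma_v)=\delta_{uv}$, so

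$$
Z'=\pm\,\mathrm{tr}_A\big[\Lambda(h)\,(Z\otimes1_Q)\big].
$$

A normalized partial trace does not increase the operator norm. Hence $\|Z'\|\le L\|Z\|$.

After $a_\ell$, restore the marked index to an ordinary one by multiplying with the row $\sum_q\langle q|\otimes\gamma_q$ on a fresh copy. This costs a factor $\sqrt N$. Each later contraction costs at most $K$. In total, $\|y\|_\otimes\le\sqrt N\,L^\ell K^{r-\ell}$. ∎

Combining the two lemmas gives $K^r\le CN^\kappa L^\ell K^{r-\ell}$. If $K>0$, we may cancel $K^{r-\ell}$ and use Eq. (7). We obtain the central inequality

$$
K\le C\,N^{\kappa/\ell}J\qquad\text{for every fixed }\ell\ge1 . \tag{14}
$$

The upper bound in Theorem 2 follows from Eqs. (12) and (14), with $\ell\ge\kappa r/\delta$. The lower bound is proved in Appendix B.

### B. Evolution

A product formula applies individual terms rather than $H$. We need an ordering that preserves the cancellations captured by Eq. (14).

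For each $k$, list the operators $h^{(k)}_P\gamma_P^\wedge$ by running $k$ nested loops over $p_1,\dots,p_k$. The position of $P$ within this block is

$$
j(P)=\sum_{i=1}^k(p_i-1)N^{k-i}.
$$

Concatenate the blocks. Every entry is Hermitian, and a monomial of degree $k$ appears $k!$ times, each time with $1/k!$ of its coefficient. Zero entries are kept in the indexing but need no gates. There are at most $\kappa!\,m$ nonzero entries.

A *product formula of order $r$* is a fixed sequence of forward or backward sweeps through the list, each with a fixed real weight, that reproduces $e^{-iH\tau}$ up to $O(\tau^{r+1})$. One sweep has order one, and Suzuki constructed formulas of every even order [19]. Writing the weighted entries of all sweeps as $X_1,\dots,X_M$, with $M\le CN^\kappa$, we have

$$
\mathcal S(\tau)=e^{-i\tau X_M}\cdots e^{-i\tau X_1}.
$$

Consider the Fourier transform of this list,

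$$
\widehat X(\theta)=\sum_{a=1}^Me^{ia\theta}X_a .
$$

The phase $e^{\pm i\theta j(P)}$ is a product of one phase for each index of $P$. Thus $\widehat X(\theta)$ is a sum of at most $C$ terms $\alpha W(h')$. Here $|\alpha|\le C$, and $h'$ is obtained from some $h^{(k)}$ by a diagonal unitary on each index. Equations (8), (11) and (12) give, for fixed $s$ and all angles,

$$
\big\|[\widehat X(\theta_s),[\cdots,[\widehat X(\theta_1),\widehat X(\theta_0)]\cdots]]\big\|\le C\,N L K^s . \tag{15}
$$

### C. Discretization error

We now prove Theorem 1. Put $X(u)=X_{\lceil u\rceil}$ for $0<u\le M$, and define

$$
Y_0(u)=\int_0^uX(v)\,dv,\qquad Y_s(u)=\int_0^u[X(v),Y_{s-1}(v)]\,dv .
$$

**Ordered commutators.** The operator $Y_s(u)$ is the integral of $[X(u_s),[\cdots,X(u_0)]]$ over $0<u_0<\cdots<u_s<u$. Write $u_i=a_i-\xi_i$, with $a_i\in\{1,\dots,M\}$ and $\xi_i\in[0,1)$, and fix the $\xi_i$. Each of the $s+1$ ordering conditions then restricts an integer, either $a_{i+1}-a_i$ or $a_s$, to an interval $I\subseteq[-M,M]$.

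The indicator of such an interval is

$$
1_I(a)=\int_{-\pi}^{\pi}\varphi_I(\theta)e^{ia\theta}\,d\theta,\qquad\varphi_I(\theta)=\frac1{2\pi}\sum_{a'\in I}e^{-ia'\theta}.
$$

Since $2\pi|\varphi_I(\theta)|\le\min(2M+1,\pi/|\theta|)$, we have $\int|\varphi_I|\le1+\ln(2M+1)$.

Insert this representation for every condition. The sums over the $a_i$ become unrestricted and produce commutators of the form (15). Integrating over the angles and the $\xi_i$, and using Eqs. (7) and (14) with large enough $\ell$, gives

$$
\sup_u\|Y_s(u)\|\le C(\log N)^{s+1}NLK^s\le C\,N^{1+\delta}J^{s+1} \tag{16}
$$

for each fixed $s$ and $\delta>0$.

**The remainder.** As in Ref. [6], we examine the generator $G(\tau)=i\mathcal S'(\tau)\mathcal S(\tau)^\dagger$. It equals $Y(M)$, where

$$
\frac{dY}{du}=X(u)-i\tau[X(u),Y],\qquad Y(0)=0 .
$$

Indeed, across the $a$th interval this equation conjugates $Y$ by $e^{-i\tau X_a}$ and adds $X_a$.

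For a fixed integer $D>r$, put $E=Y-\sum_{s<D}(-i\tau)^sY_s$. Then $E(0)=0$ and

$$
\frac{dE}{du}=-i\tau[X,E]+(-i\tau)^D[X,Y_{D-1}] .
$$

The first term generates a unitary conjugation. Also, $\sum_a\|X_a\|\le CN^\kappa J$ by Eqs. (7) and (8). Therefore

$$
\|E(M)\|\le2|\tau|^D\sum_a\|X_a\|\,\sup_u\|Y_{D-1}(u)\|\le C\,N^{\kappa+1+\delta}|\tau|^DJ^{D+1}.
$$

The order condition gives $G(\tau)=H+O(\tau^r)$. Hence $Y_0(M)=H$, and $Y_s(M)=0$ for $1\le s<r$. Moreover,

$$
\frac{d}{d\tau}\big(e^{iH\tau}\mathcal S\big)=-ie^{iH\tau}(G-H)\mathcal S .
$$

Integrating and writing $z=J|\tau|$, we find

$$
\|\mathcal S(\tau)-e^{-iH\tau}\|\le C\,N^{1+\delta}\Big(\sum_{s=r}^{D-1}z^{s+1}+N^\kappa z^{D+1}\Big). \tag{17}
$$

If $Nz^{r+1}>1$, Eq. (4) is immediate, because its left side is at most two. Otherwise $z\le1$ and $N^\kappa z^{\kappa(r+1)}\le1$. Choose $D=r+\kappa(r+1)$. Every term in parentheses in Eq. (17) is then at most $z^{r+1}$, which proves Eq. (4).

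**The gate count.** Errors add over steps. By Eq. (4) with $\delta=1$, it suffices to divide $t$ into

$$
\nu=\Big\lceil C\,Jt\,(N^2Jt/\epsilon)^{1/r}\Big\rceil
$$

steps. Each uses $O(m\log N)$ gates. Taking $r\ge4/\delta$, for the $\delta$ in Eq. (5), completes the proof. ∎

The classical preparation consists of sorting the list. Any upper bound on $J$ may be used to choose $\nu$.

### D. Measurement

The improvement carries over to the correlation functions $\langle A(t)B\rangle$ of Ref. [1]. Let $A$ and $B$ be linear combinations of Majorana monomials, with absolute coefficient sums $\alpha$ and $\beta$. One run of the ancilla method proceeds as follows.

1. Prepare the initial state and an ancilla in $(|0\rangle+|1\rangle)/\sqrt2$.
2. Sample monomials $A'$ and $B'$ in proportion to the absolute values of their coefficients, absorbing the phases into them.
3. Apply $B'$ conditioned on $|1\rangle$, evolve for time $t$, and apply $A'^\dagger$ conditioned on $|0\rangle$.
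4. Measure $\sigma_x$ or $\sigma_y$ on the ancilla.

The mean of $\sigma_x+i\sigma_y$ is $\langle A(t)B\rangle/(\alpha\beta)$. Thus accuracy $\epsilon\le\alpha\beta$ is reached with constant confidence in $O((\alpha\beta/\epsilon)^2)$ runs. Each run uses one state preparation and one evolution, whose cost is Eq. (5) at error $\epsilon/(4\alpha\beta)$. Because Theorem 1 holds in operator norm, the initial state is unrestricted.

## V. Example: A Dense Two-Body Hamiltonian

### A. Formulation of the problem

Suppose that we are given the $O(N^4)$ coefficients of

$$
H=H_{\rm lat}+H_{\rm coll}+H_{\rm dis}
$$

in an arbitrary orbital basis, but not the decomposition itself. The three parts are as follows.

**Lattice part.** $H_{\rm lat}$ has $g=O(1)$ in some basis, as a Hubbard model does. By Eq. (3) and basis invariance, it has $J=O(1)$ in every basis.

**Collective part.** $H_{\rm coll}=W(h)$ is quartic, and the $N^2\times N^2$ matrix with entries $h_{(pu),(qv)}=h_{pquv}$ has norm $\|h\|_{2|2}=O(1/N)$. Multiplying this matrix by the row $\sum_u\langle u|\otimes\gamma_u$ and the column $\sum_v|v\rangle\otimes\gamma_v$, on separate copies, gives $\Lambda(h)$. Hence

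$$
J\le CN\|h\|_{2|2}=O(1).
$$

The first inequality holds for every quartic Hamiltonian, and its right side is computable in polynomial time.

**Disordered part.** $H_{\rm dis}$ is a Sachdev-Ye-Kitaev interaction. For any fixed even $k$, this is $i^{k/2}W(w)$, where the $w_P$ are independent centered Gaussians of variance $N^{1-k}$. We claim that $J\le C$ with probability at least $1-2^{-N}$.

Write $\Lambda(w)=\sum_R\Gamma_R\otimes\gamma_R^\otimes$ and expand $\mathbb E\,\mathrm{Tr}[(\Lambda^\dagger\Lambda)^N]$. Every mixed moment of the $w_P$ is nonnegative. Every trace of Majorana factors has modulus at most $2^{n(k-2)}$. Therefore

$$
\mathbb E\|\Lambda(w)\|^{2N}\le2^{n(k-2)}\,\mathbb E\,\mathrm{Tr}[(\Gamma^T\Gamma)^N],\qquad\Gamma=\sum_R\Gamma_R .
$$

The $N\times N$ matrix $\Gamma$ has independent Gaussian entries of variance $1/N$. It satisfies $\Pr(\|\Gamma\|>2+s)\le e^{-Ns^2/2}$ [20], so the right side is at most $C^{2N}$.

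The antisymmetrization of $w$ is a signed average of its $k!$ index permutations, to each of which the same bound applies. Markov's inequality and Eq. (7) prove the claim. The argument also covers independent symmetric entries bounded by $N^{(1-k)/2}$, whose moments are dominated by the Gaussian ones.

### B. Quantum algorithm

By the triangle inequality, $J(H)=O(1)$ with high probability. We put the given coefficients in nested-loop order and apply a Suzuki formula.

The disordered part alone typically has $g=\Theta(N^{3/2})$ and $\lambda=\Theta(N^{5/2})$. For $t\ge1$, and omitting subpolynomial factors, the gate bounds compare as follows.

| Analysis | Applies to | Gates |
|---|---|---|
| Qubitization [5] | $H$ | $N^{13/2}t$ |
| Commutator counting [6] | $H$ | $N^{11/2}t$ |
| Random couplings, operator norm [10] | $H_{\rm dis}$ | $N^{9/2}t$ |
| Theorem 1 | $H$ | $N^{4}t$ |

The algorithm of Ref. [21] has a smaller exponent for the disordered model. It generates the couplings by a short random circuit, however, and does not accept a given table of them.

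## VI. Concluding Remarks

We have replaced the sums of absolute values in the general theory of fermionic simulation by one basis-independent energy. Up to subpolynomial factors, the cost of the evolution is at most the number of terms times the duration in units of $1/J$.

The results are asymptotic. Equation (14) uses commutators of order $\kappa^\ell$, and its constants grow rapidly with $\ell$. The dependence on precision is subpolynomial rather than logarithmic. Methods that exploit a small particle number [8], a compact factorization [22], or sampling of weak terms [23] can do better on particular inputs.

Three questions remain. The first is whether the factor $N^{\kappa/\ell}$ in Eq. (14) can be made polylogarithmic. The second is whether $J$ can be replaced by the simpler quantity $\sup_{\|v\|_2=1}\|[H,\sum_pv_p\gamma_p]\|$. The third is whether Theorem 3 holds for time-independent Hamiltonians.

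## Appendix A: Proof of Lemma 1

(a) Permuting indices permutes tensor factors. Multiplying $V(x)$ by $\gamma_P^\otimes$ and taking the normalized partial trace extracts $x_P$.

For the last assertion, absorb all other indices into the entries and put $V=\sum_px_p\otimes\gamma_p$. The normalized partial traces of $V^\dagger V$ and $VV^\dagger$ are $\sum_px_p^\dagger x_p$ and $\sum_px_px_p^\dagger$. Their norms are the squared norms of the column and the row, and both are at most $\|V\|^2$.

(b) Since $N$ is even, the Majorana operators generate a full matrix algebra. Any orthogonal transformation of them is therefore a unitary conjugation. A real matrix of norm at most one is a convex combination of orthogonal matrices, by its singular value decomposition. For a complex matrix, treat the real and imaginary parts separately.

(c) Let $x$ have $d\ge1$ indices. Color each of $1,\dots,N$ independently and uniformly with one of $d$ colors, and call the coloring $c$. Let $x^c$ retain the entries with $c(p_i)=i$ for all $i$. We first show that

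$$
\|W(x^c)\|=\|x^c\|_\otimes . \tag{A1}
$$

Take anticommuting Hermitian unitaries $\chi_1,\dots,\chi_d$ on an auxiliary space. Let $\gamma_p^{(i)}$ denote $\gamma_p$ on the $i$th copy of Fock space. The operators $\gamma_p^{(c(p))}\otimes\chi_{c(p)}$ satisfy the Majorana relations. Substituting them for the $\gamma_p$ is a faithful representation, so it preserves norms with matrix coefficients. It takes $W(x^c)$ to $V(x^c)\otimes\chi_1\cdots\chi_d$, which proves Eq. (A1).

A tuple of distinct indices survives with probability $d^{-d}$. Thus $W(x)=d^d\,\mathbb E_cW(x^c)$. Part (b) gives $\|x^c\|_\otimes\le\|x\|_\otimes$, and hence $\|W(x)\|\le d^d\|x\|_\otimes$.

If $x$ is antisymmetric, then $x=d^d\,\mathbb E_cx^c$. Moreover, $d!\,W(x^c)$ is the part of $W(x)$ that is odd in every color. That part is a signed average over sign flips of the color classes, so its norm is at most $\|W(x)\|$. Equation (A1) now gives $\|x\|_\otimes\le(d^d/d!)\|W(x)\|$.

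(d) Let $O=\sum_{j\le d}O_j$ be the decomposition by degree. For independent signs $\eta_p$ of mean $\rho\in[-1,1]$,

$$
\mathbb E\,\sigma_\eta(O)=\sum_j\rho^jO_j .
$$

Polynomial interpolation at $d+1$ fixed values of $\rho$ extracts each $O_j$. ∎

## Appendix B: Lower Bounds

### 1. The lower bound in Theorem 2

Adjoin $N$ fermionic modes $b_1,\dots,b_N$ and define

$$
H'=\sum_{p,q}b_p^\dagger b_q\,F_{pq}.
$$

Because $F_{pp}=0$, each homogeneous part of $H'$ is a constant times $W(h')$. Here $h'$ is obtained by padding $h^{(k)}$ with zeros and applying matrices of norm at most one to its first two indices. Padding does not change $K(h^{(k)})$, by Lemma 1(b). Equations (11) and (12) therefore give

$$
\|\mathrm{ad}_{H'}^r\,b_q^\dagger\|\le CK^r .
$$

The operator $H'$ annihilates states with no $b$ particle and acts as $F$ on states with one. Applying $\mathrm{ad}_{H'}^r\,b_q^\dagger$ to the $b$ vacuum tensored with a state $\psi$ thus yields $F^r(|q\rangle\otimes\psi)$. Each of the $N$ block columns of $F^r$ has norm at most $CK^r$. Since $F$ is Hermitian, Lemma 2 gives

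$$
J^r=\|F^r\|\le C\sqrt N\,K^r\le CN^\kappa\mu_r .
$$

Finally, put $\omega=\max_p\|\mathrm{ad}_H^r\gamma_p\|$. Equation (13) gives $\|\mathrm{ad}_H^s\gamma_p\|\le C\omega^{s/r}$ for $s\le r$. The Leibniz rule then gives $\mu_r\le C\omega$. ∎

### 2. Proof of Theorem 3

Reserve two registers, I and II, of $n'=\lfloor n/5\rfloor$ modes each. Put $m'=\binom{2n'}{\kappa}$. For $s\in\{\pm1\}^{m'}$ and a small constant $\theta>0$, define a Hamiltonian on one register by

$$
H_s=i^{\kappa/2}\frac{\theta}{\sqrt{m'}}\sum_{|S|=\kappa}s_S\gamma_S .
$$

By Section V A, at least half of the sign vectors have $J(H_s)\le C$. Call these vectors good.

**Separation.** With $\mathrm{tr}$ the normalized trace, $\mathrm{tr}H_s^2=\theta^2$. Also $\mathrm{tr}H_s^4\le9^\kappa\theta^4$. To see this, expand the trace, take absolute values, and apply Bonami's inequality $\mathbb Ef^4\le9^\kappa(\mathbb Ef^2)^2$ for degree-$\kappa$ polynomials in independent signs [24].

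It follows that $e^{-iH_s}=1-iH_s+O(\theta^2)$ in the normalized Hilbert-Schmidt norm $\|\cdot\|_2$. Put $\zeta(s,s')=\mathrm{tr}(e^{iH_s}e^{-iH_{s'}})=1+O(\theta^2)$. Then

$$
1-|\zeta(s,s')|^2=\|e^{-iH_{s'}}-\zeta e^{-iH_s}\|_2^2=4\theta^2\frac{d(s,s')}{m'}+O(\theta^3), \tag{B1}
$$

where $d$ is the Hamming distance.

**Addressing.** Let $T'=\lfloor c_0T/\log N\rfloor$ for a small constant $c_0$. Store an address $\alpha\in\{1,\dots,T'\}$ in $O(\log N)$ of the remaining modes. The two-body gate

$$
\exp\!\big[\tfrac{i\pi}{2}\,\hat n_u\,(a_v-a_w)^\dagger(a_v-a_w)\big]
$$

swaps modes $v$ and $w$ if mode $u$ is occupied. By Eq. (3), a layer of disjoint gates of this kind takes unit time with $J\le C$.

On occupation states these gates act as Fredkin gates, up to signs. With prepared constant bits they compute AND, NOT and copies [25]. Hence $O(\log N)$ layers, on $2n'+O(\log N)$ work modes, compute $n'$ copies of the bit $[\alpha=a]$. Let $R_a$ be this computation, followed by a swap of I and II controlled by those bits.

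For good vectors $s_1,\dots,s_{T'}$, define

$$
U=\prod_{a=1}^{T'}e^{iH_{s_a}^{\rm I}}\,R_a^\dagger\,e^{-iH_{s_a}^{\rm I}}R_a .
$$

For small $c_0$ this uses at most $T$ pieces. At address $\alpha$, with the work modes prepared, all factors with $a\ne\alpha$ act as the identity. The remaining factor acts as $e^{iH_{s_\alpha}}$ on I and $e^{-iH_{s_\alpha}}$ on II.

**Counting.** Entangle the address and both registers maximally with a reference system. The outputs of two sequences on this test state have inner product

$$
\frac1{T'}\sum_\alpha|\zeta(s_\alpha,s'_\alpha)|^2 .
$$

There are at least $2^{(m'-1)T'}$ good sequences. A Hamming ball of radius $m'T'/4$ contains at most $2^{0.82m'T'}$ sequences. Greedy selection thus gives $2^{\Omega(m'T')}$ good sequences at mutual distance at least $m'T'/4$. By Eq. (B1), for small fixed $\theta$, their outputs have mutual overlap at most $1-\theta^2/2$.

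Suppose that each of these evolutions has a randomized simulation with at most $N_g$ gates and error $\epsilon_0$. For some choice of the random bits, its output on the test state is within trace distance $O(\sqrt{\epsilon_0})$ of the ideal pure state. Such a circuit touches at most $2N_g$ ancillas. Rounding each gate to accuracy $\epsilon_0/N_g$ leaves at most $\exp[CN_g\log(N_g+N)]$ possible circuits.

For small $\epsilon_0$, each rounded circuit can approximate at most one of the selected outputs. Therefore

$$
N_g\log(N_g+N)=\Omega(m'T').
$$

Since $m'=\Theta(N^\kappa)$ and $T\le N^b$, this gives $N_g=\Omega(N^\kappa T/(\log N)^2)$. ∎
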